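# Which sets of primitive elements determine a point of Outer space?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchin, Leininger and Rafi proved that a set of simple closed curves determines flat metrics by their lengths exactly when it is dense in the space of projective measured foliations. We prove the analogue for Outer space. For $N\ge3$, a set of primitive elements of $F_N$ is spectrally rigid if and only if it is dense in the minimal set of projective currents, if and only if it accumulates on the whole boundary of the free factor complex. We also classify the spectrally rigid orbits of all subgroups of $\mathrm{Out}(F_N)$, in every rank. We improve the $(2N-5)$-parameter isospectral families of Smillie and Vogtmann to $2N-4$ parameters and show that this is optimal. Finally, for $N\ge 3$, no finite union of automorphic orbits is rigid for the closure of Outer space. The main step is a converse to the bounded-power criterion that Ray used for cyclic orbits.

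## 1. Introduction

Let $F=F_N$ be free of rank $N\ge2$. Let $cv_N$ be unprojectivized Outer space, $CV_N$ its volume-one part, and $\overline{cv}_N$ the space of nontrivial minimal very small $F$-trees. Write $\|g\|_T$ for translation length. A set $\Sigma$ of nontrivial elements, or of conjugacy classes, is **(spectrally) rigid** if any two trees of $cv_N$ whose length functions agree on $\Sigma$ are equal.

### Previous results

No finite set is rigid, by Smillie–Vogtmann [SV] for $N\ge3$ and Cohen–Lustig–Steiner [CLS] for $N=2$. In fact [SV] gives a $(2N-5)$-parameter family in reduced Outer space on which the lengths of a given finite set are constant.

Kapovich [Ka] showed that random rays are rigid. He proposed the problem of characterizing rigid sets, pointing to the theorem of Duchin–Leininger–Rafi [DLR] quoted in the abstract. He also asked when an orbit $Hg$, with $H\le \mathrm{Aut}(F)$, is rigid.

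Carette–Francaviglia–Kapovich–Martino [CFKM] proved that the set of all primitive elements is rigid. For $N\ge3$ and $g\ne1$, they proved that $Hg$ is rigid whenever the image of $H$ contains a nontrivial normal subgroup of $\mathrm{Out}(F)$. They asked whether, for arbitrary $H$, rigidity of $Hg$ is independent of $g\neq 1$.

Ray proved that orbits of cyclic groups [R1] and finitely generated infinite-index subgroups of $F$ [R2] are not rigid. Horbez [Ho] showed that the primitive elements are not rigid for $\overline{cv}_N$. Cantrell constructed arbitrarily sparse rigid sets [C1] and found the sharp density threshold that forces rigidity [C2]. None of these results decides rigidity for a general set of primitive elements or a general orbit.

The idea of [R1] is the following criterion, which goes back to a remark in [Ka] about the proof in [SV]. A word **occurs** in $\sigma$ over a basis $B$ if it is a subword of a cyclic permutation of the cyclically reduced form of $\sigma$ over $B$.

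**Definition.** $\Sigma$ has **property $\mathcal W$** if there are a basis $B$, an element $a\in B$ and a number $M$ such that $|k|\le M$ whenever $a^k$ occurs over $B$ in an element of $\Sigma$.

Sets with $\mathcal W$ are not rigid, and Ray verifies $\mathcal W$ for cyclic orbits using train tracks. We show that for a large class of sets, $\mathcal W$ is the only obstruction to rigidity.

### New results

Fix a basis $A$ with Cayley tree $T_A$, and put $\|g\|_A=\|g\|_{T_A}$. For any basis $B$ let
$$n_B(T)=\max\{\|w\|_T : w \text{ has length at most } 2\text{ over }B\}.$$
Put
$$K=\{T\in\overline{cv}_N:n_A(T)=1\},\qquad c(g)=\min_{T\in K}\|g\|_T .$$
The set $K$ is a copy of compactified Outer space. Call $\Sigma$ **thin** if $c$ is bounded on $\Sigma$.

Every subset of a finite union of $\mathrm{Aut}(F)$-orbits is thin. Indeed, $\|\varphi g\|_{\varphi T_A}=\|g\|_A$ and $n_A(\varphi T_A)\ge1$, so $c(\varphi g)\le\|g\|_A$. The union of all proper free factors is also thin, since $c$ vanishes on it.

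Let $\eta_g$ be the counting current of $g$. Let $\mathcal M_N\subset\mathbb P\mathrm{Curr}(F)$ be the closure of $\{[\eta_a]:a\text{ primitive}\}$.

**Theorem A.** *Let $N\ge3$ and let $\Sigma$ be thin. The following are equivalent.*

1. *$\Sigma$ is rigid.*
2. *$\Sigma$ does not have property $\mathcal W$.*
3. *The closure of $\{[\eta_\sigma]:\sigma\in\Sigma\}$ contains $\mathcal M_N$.*

*In particular, a set of primitive elements is rigid if and only if it is dense in $\mathcal M_N$.*

Let $\mathcal{FF}$ be the free factor complex and $o$ a vertex. For a subset $X\subset\mathrm{Out}(F)$, let $\Lambda(X)$ be the set of accumulation points of $Xo$ in the Gromov boundary $\partial\mathcal{FF}$. It does not depend on $o$.

**Theorem B.** *Let $N\ge3$, let $X$ be any subset of $\mathrm{Out}(F)$, and let $g\ne1$. Then $Xg$ is rigid if and only if $\Lambda(X)=\partial\mathcal{FF}$.*

Take $g$ primitive and $o=[\langle g\rangle]$. Then Theorem B says that a set of primitive elements is rigid exactly when it accumulates on all of $\partial\mathcal{FF}$.

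When $X$ is a subgroup, Theorem B answers Kapovich's question on orbits. It also answers the question of [CFKM] affirmatively for $N\geq 3$, because the criterion does not involve $g$. For example, a subgroup that fixes one nontrivial conjugacy class has no rigid orbit at all.

**Theorem C.** *Let $N\ge2$.*

1. *If $\Sigma$ has $\mathcal W$, then the lengths of its elements are constant on a $(2N-3)$-dimensional convex subset of an open cone of $cv_N$. They are also constant on a $(2N-4)$-dimensional convex subset of an open simplex of $CV_N$. For $N\ge3$ the underlying graph can be chosen without separating edges.*
2. *If $\Sigma$ spans $H_1(F;\mathbb Z/2)$, then in no cone or simplex can these dimensions be exceeded.*

Thus the optimal number of parameters in the Smillie–Vogtmann theorem is $2N-4$, in both Outer space and reduced Outer space. Moreover, for $N\ge3$ a thin set is either rigid or has isospectral families of this dimension.

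**Theorem D.** *Let $N\ge3$ and let $\Sigma$ be a finite union of $\mathrm{Aut}(F)$-orbits. Then there is a one-parameter family of pairwise non-homothetic trees in $\overline{cv}_N$ whose length functions agree on $\Sigma$.*

This extends Horbez's non-rigidity result from elements of proper free factors to the orbits of arbitrary elements.

In rank two, $\mathrm{Out}(F_2)=GL_2(\mathbb Z)$ acts on the circle of slopes $\mathbb RP^1=\mathbb PH_1(F_2;\mathbb R)$.

**Theorem E.** *Let $F=F(a,b)$.*

1. *A subset of a finite union of $\mathrm{Aut}(F)$-orbits is rigid if and only if it does not have $\mathcal W$.*
2. *A set of primitive elements is rigid if and only if its slopes are dense.*
3. *For $H\le GL_2(\mathbb Z)$, the orbit $Hg$ is rigid if and only if $H$ has limit set $\mathbb RP^1$ and $g$ is not conjugate to a power of $[a,b]$.*

## 2. Quoted results

We use left actions, so $\|g\|_{\varphi T}=\|\varphi^{-1}g\|_T$.

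**(F1) Trees** [CM]. The projectivization of $\overline{cv}_N$ is compact. Let $C_g$ be the axis or fixed set of $g$ in a tree. Then $d(x,gx)=\|g\|+2d(x,C_g)$, and $[x,gx]$ contains the point of $C_g$ nearest to $x$. If $C_g\cap C_h=\emptyset$, then $\|gh\|=\|g\|+\|h\|+2d(C_g,C_h)$.

**(F2) Bounded cancellation** [BFH, Lemma 3.1]. Let $T\in\overline{cv}_N$, let $x\in T$, and let $uv$ be a reduced word over a basis $B$. Then
$$d(ux,[x,uvx])\le N\max_{b\in B}d(x,bx).$$

**(F3) The intersection form** [KL2]. There is a continuous pairing $\langle\cdot,\cdot\rangle:\overline{cv}_N\times\mathrm{Curr}(F)\to[0,\infty)$, homogeneous in each variable, with $\langle T,\eta_g\rangle=\|g\|_T$. It is positive when $T\in cv_N$ and the current is nonzero.

We identify the compact space $\mathbb P\mathrm{Curr}(F)$ with $Q=\{\mu:\langle T_A,\mu\rangle=1\}$, and write $\hat\eta_g=\eta_g/\|g\|_A\in Q$.

**(F4) Primitive elements** [CFKM]. The set of all primitive elements is rigid for every $N\ge2$.

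The remaining facts assume $N\ge3$.

**(F5) The minimal set** [Ma, KL1]. Every $\mathrm{Out}(F)$-orbit in $\mathcal M_N$ is dense in $\mathcal M_N$.

**(F6) Unique duality.** Atoroidal fully irreducible outer automorphisms $\psi$ exist. Each acts with north–south dynamics on $K$ [LL] and on $Q$ [Ma]. Let $T_*\in K$ and $\mu_*\in Q$ be its attracting points. By [KL3, Theorem 1.3], for $T\in K$ and $\mu\in Q$,
$$\langle T,\mu_*\rangle=0\iff T=T_*,\qquad \langle T_*,\mu\rangle=0\iff\mu=\mu_*.$$
By the same theorem, $T_*$ is the only tree in $K$ with the same dual lamination as $T_*$.

**(F7) The free factor complex.** The complex $\mathcal{FF}$ is hyperbolic, and fully irreducible elements act loxodromically on it [BF]. The action of $\mathrm{Out}(F)$ is cobounded and has independent loxodromic elements, so every orbit in $\partial\mathcal{FF}$ is dense.

Let $\pi:cv_N\to\mathcal{FF}$ be the usual coarsely equivariant projection. By [BR, §8] (see also [Ha]), there is a map $\partial\pi$ from arational trees to $\partial\mathcal{FF}$ with the following properties. Suppose that $T_j\in cv_N$ converge projectively to $T$.

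- If $T$ is arational, then $\pi(T_j)\to\partial\pi(T)$.
- If $\pi(T_j)$ converges to a point of $\partial \mathcal{FF}$, then $T$ is arational.
- Two arational trees have the same image under $\partial\pi$ exactly when they have the same dual lamination.

## 3. Proof of Theorem C

### Part (1)

We first change basis, in the spirit of [SV, CLS, R1]. Let $\{a,x_1,\dots,x_{N-1}\}$, $a$ and $M$ witness $\mathcal W$. To the $2N-2$ letters $z=x_i^{\pm1}$ assign integers $p(z)$ that differ pairwise by more than $M$. Put
$$y_i=a^{-p(x_i)}x_i\,a^{p(x_i^{-1})}.$$
Then $\{a,y_1,\dots,y_{N-1}\}$ is a basis. If $z=x_i^{\pm1}$ and $z'=y_i^{\pm1}$ with the same sign, then $z=a^{p(z)}z'a^{-p(z^{-1})}$.

Suppose that $\sigma\in\Sigma$ is not conjugate to a power of $a$. It has a cyclically reduced form $z_1a^{k_1}\cdots z_ra^{k_r}$, where $|k_i|\le M$, and $k_i\ne0$ whenever $z_{i+1}=z_i^{-1}$. Indices are taken modulo $r$. Hence $\sigma$ is conjugate to
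$$z_1'a^{m_1}\cdots z_r'a^{m_r},\qquad m_i=k_i+p(z_{i+1})-p(z_i^{-1}).\tag{1}$$
Every $m_i$ is nonzero. Indeed, if $z_{i+1}=z_i^{-1}$ then $m_i=k_i\neq 0$, and otherwise $|p(z_{i+1})-p(z_i^{-1})|>M\ge|k_i|$.

Next we construct a trivalent graph $G$, an edge $e$ starting at a vertex $v$, and a basis $L_0,\dots,L_{N-1}$ of $\pi_1(G,v)$ consisting of reduced loops, with the following property.

$(*)$ The loop $L_0$ is an embedded circle not containing $e$. Each $L_i$ with $i\ge1$ begins with $e$ and ends with $\bar e$.

For $N=2$, take the barbell with bar $e$. Let $L_0$ be the loop at $v$, and let $L_1=e\gamma\bar e$, where $\gamma$ is the other loop.

For $N\ge3$, take a path $P$ from $v$ to a vertex $u$, with interior vertices $q_1,\dots,q_{2N-4}$ in this order. Let $e$ be its first edge and $P_j$ its initial segment ending at $q_j$. Add an edge $\alpha$ from $v$ to $u$, an edge $\beta$ from $u$ to $v$, and an edge $\gamma_i$ from $q_{2i-1}$ to $q_{2i}$ for each $1\le i\le N-2$. The resulting graph is trivalent and has no separating edge. Put
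$$L_0=\alpha\beta,\qquad L_i=P_{2i-1}\gamma_i\overline{P_{2i}}\quad(1\le i\le N-2),\qquad L_{N-1}=L_1\alpha\overline P .$$
The spanning tree $P$ gives the basis $\alpha\overline P,\ P\beta,\ L_1,\dots,L_{N-2}$. Two Nielsen moves turn it into $L_0,\dots,L_{N-1}$. These loops satisfy $(*)$.

Mark $G$ by $a\mapsto L_0$ and $y_i\mapsto L_i$. Since all $m_i$ are nonzero, $(*)$ shows that substituting these loops in (1) produces no cancellation, even cyclically. The same is true for powers of $a$.

So for every metric $\ell$ on $G$, the length of each $\sigma\in\Sigma$ is a linear combination of $\ell(L_0),\dots,\ell(L_{N-1})$, with coefficients independent of $\ell$. Here $\ell(L_i)$ is the length of the based path $L_i$.

The open cone of $G$ has dimension $3N-3$. Fixing these $N$ linear functions leaves dimension at least $2N-3$. Fixing the volume as well leaves at least $2N-4$.

### Part (2)

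Let $G$ be any marked graph with all valences at least three, and let $E$ be its number of edges. Then $E\le3N-3$, with equality exactly when $G$ is trivalent.

Let $m(\sigma)\in\mathbb Z^E$ count how often the immersed circuit of $\sigma$ crosses each unoriented edge. The length of $\sigma$ is $m(\sigma)\cdot\ell$. The reduction of $m(\sigma)$ modulo 2 is the class of $\sigma$ in $H_1(G;\mathbb Z/2)\subset(\mathbb Z/2)^E$.

By hypothesis, some $N$ of the vectors $m(\sigma)$ are independent modulo 2, hence over $\mathbb R$. An isospectral subset of the cone therefore has dimension at most $E-N\le2N-3$. If $G$ is not trivalent, this bound is at most $2N-4$.

If $G$ is trivalent, then $(1,\dots,1)$ is not a cycle modulo 2, so it is independent of those $N$ vectors. Fixing the volume then lowers the bound to $2N-4$. ∎

## 4. Proof of Theorem A

The first lemma says that an element which is short in a tree has only short subwords. It holds for all $N\ge2$.

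**Lemma 4.1.** *Let $B$ be a basis and let $T\in\overline{cv}_N$.*

1. *There is $x\in T$ with $d(x,bx)\le2n_B(T)$ for all $b\in B$.*
2. *If $u$ occurs in $\sigma$ over $B$, then $\|u\|_T\le\|\sigma\|_T+6N\,n_B(T)$.*

*Proof.* Write $n=n_B(T)$. By (F1), the sets $C_b$ for $b\in B$ are pairwise within distance $n/2$. Their closed $n/4$-neighbourhoods are pairwise intersecting subtrees, so they have a common point $x$. Then $d(x,bx)\le n+n/2$, which proves (1).

For (2), put $\beta=2Nn$. Conjugate $\sigma$ so that $\sigma=uv$ is cyclically reduced as written. Applying (F2) to $\sigma\cdot\sigma$ gives
$$d(x,[\sigma^{-1}x,\sigma x])\le\beta .$$
Let $p$ be the point of $C_\sigma$ nearest to $x$. Both $[x,\sigma x]$ and $[x,\sigma^{-1}x]$ contain $p$, so $d(x,p)\le\beta$. Hence $d(x,\sigma x)\le\|\sigma\|_T+2\beta$. Applying (F2) to $uv$ now gives
$$\|u\|_T\le d(x,ux)\le d(x,\sigma x)+\beta\le\|\sigma\|_T+3\beta.\qquad∎$$

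By (1), the continuous homogeneous function $n_B$ is positive on $\overline{cv}_N$. This justifies identifying $K$ with compactified Outer space.

For the rest of this section and the next, let $N\ge3$. Call a pair $(T_*,\mu_*)$ as in (F6) a **pole**.

The set $\mathcal M_N$ is closed, invariant, and has more than one point. By north–south dynamics it therefore contains $\mu_*$. The set of currents of poles is invariant under $\mathrm{Out}(F)$, so it is dense in $\mathcal M_N$ by (F5).

The next lemma is a standard use of the intersection form; compare [KL2, BR].

**Lemma 4.2.** *Let $(T_*,\mu_*)$ be a pole. Suppose that $T_j\in K$ and $\nu_j\in Q$ satisfy $\langle T_j,\nu_j\rangle\to0$. Then $T_j\to T_*$ if and only if $\nu_j\to\mu_*$.*

*Proof.* Every subsequential limit $(T,\nu)$ in the compact space $K\times Q$ satisfies $\langle T,\nu\rangle=0$. By (F6), $T=T_*$ if and only if $\nu=\mu_*$. ∎

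**Proof of Theorem A.** The implication (1)⇒(2) is Ray's criterion. It also follows from Theorem C.

The implication (3)⇒(1) is the argument of [CFKM]. Suppose that $T$ and $T'$ agree on $\Sigma$. By continuity, $\langle T,\cdot\rangle$ and $\langle T',\cdot\rangle$ agree on $\mathcal M_N$. So $T$ and $T'$ agree on all primitive elements, and $T=T'$ by (F4).

It remains to prove (2)⇒(3). Suppose that $c\le C$ on $\Sigma$ and that $\Sigma$ does not have $\mathcal W$. Fix a pole $(T_*,\mu_*)$.

Choose primitive elements $a_j$ with $\hat\eta_{a_j}\to\mu_*$. Choose a basis $B_j$ containing $a_j$, and put $D_j=\max_K n_{B_j}<\infty$.

Since $\mathcal W$ fails, arbitrarily high powers of $a_j^{\pm1}$ occur over $B_j$ in elements of $\Sigma$. Only finitely many conjugacy classes have $\|\cdot\|_A<j$. We can therefore choose $\sigma_j\in\Sigma$ and $k_j\in\mathbb Z$ such that $a_j^{k_j}$ occurs in $\sigma_j$ over $B_j$ and
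$$\|\sigma_j\|_A\ge j,\qquad |k_j|\ge j\,(C+6ND_j).$$

By thinness there is $T_j\in K$ with $\|\sigma_j\|_{T_j}\le C$. Lemma 4.1 gives
$$|k_j|\,\|a_j\|_{T_j}\le C+6ND_j .$$
Thus $\langle T_j,\hat\eta_{a_j}\rangle\le\|a_j\|_{T_j}\le1/j$, and Lemma 4.2 gives $T_j\to T_*$.

We also have $\langle T_j,\hat\eta_{\sigma_j}\rangle\le C/j$. A second application of Lemma 4.2 gives $\hat\eta_{\sigma_j}\to\mu_*$.

So the closure of $\Sigma$ in $Q$ contains the current of every pole. Hence it contains $\mathcal M_N$. ∎

**Remark.** Thinness cannot be dropped. Kapovich's random rays are rigid but converge to a single projective current [Ka], so (1) does not imply (3) in general.

Nor does (2) imply (1) in general. Fix distinct $a,b\in A$, and consider the cyclic words with equally many letters $a^{\pm1}$ and $b^{\pm1}$. Every reduced word occurs in one of them, so by bounded cancellation this set does not have $\mathcal W$. But its lengths do not change when the $a$-petal of the rose is lengthened and the $b$-petal is shortened by the same amount.

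## 5. Proof of Theorem B

Let $(T_*,\mu_*)$ be the pole of $\psi$, and let $\xi_*\in\partial\mathcal{FF}$ be the attracting point of $\psi$. We have $\psi^jT_A\to T_*$ projectively and $\pi(\psi^jT_A)\to\xi_*$. By (F7), $T_*$ is arational and $\partial\pi(T_*)=\xi_*$.

**Lemma 5.1.** *Let $g\ne1$ and $\varphi_j\in\mathrm{Out}(F)$. Put $T_j=\varphi_jT_A/n_A(\varphi_jT_A)\in K$. The following are equivalent:*

*(a) $\hat\eta_{\varphi_jg}\to\mu_*$;*

*(b) $T_j\to T_*$;*

*(c) $\varphi_jo\to\xi_*$.*

*Proof.* The current $\mu_*$ is not a multiple of a counting current, because $\psi$ fixes it projectively and has no periodic conjugacy class. Also $T_*\notin cv_N$, because $\langle T_*,\mu_*\rangle=0$. So under either (a) or (b), no element appears infinitely often in the sequence $(\varphi_j)$.

For each $R$, only finitely many $\varphi$ satisfy $n_A(\varphi T_A)\le R$. Indeed, by Lemma 4.1(1), some representative of $\varphi^{-1}$ then sends each element of $A$ to a word of length at most $2R+1$. Under either (a) or (b) we therefore have $n_A(\varphi_jT_A)\to\infty$, and
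$$\langle T_j,\hat\eta_{\varphi_jg}\rangle=\frac{\|g\|_A}{n_A(\varphi_jT_A)\,\|\varphi_jg\|_A}\longrightarrow0 .$$
Lemma 4.2 now gives (a)⇔(b).

The points $\pi(T_j)$ and $\varphi_jo$ are a bounded distance apart, so (b)⇒(c) by (F7).

Conversely, assume (c), and let $T\in K$ be a subsequential limit of $(T_j)$. By (F7), $T$ is arational and $\partial\pi(T)=\xi_*$. So $T$ and $T_*$ have the same dual lamination, and $T=T_*$ by (F6). This proves (b). ∎

The set $Xg$ is thin. By Theorem A, it is rigid if and only if its closure in $Q$ contains every $\mu_*$. By Lemma 5.1, this holds if and only if $\Lambda(X)$ contains every $\xi_*$.

The points $\xi_*$ form a nonempty invariant subset of $\partial\mathcal{FF}$, which is dense by (F7). Since $\Lambda(X)$ is closed, Theorem B follows. ∎

## 6. Proof of Theorem D

The strategy is again Ray's: find a pattern that the orbits avoid, and deform a tree only where that pattern would be seen. The deformation is one of Horbez's "pulls" [Ho]. The new point is that a pattern avoided by the entire orbit always exists.

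Write $A=A'\cup\{t\}$ and $V=\langle A'\rangle$, so that $V$ has rank at least two. Let $c_V$ be the function $c$ for the free group $V$ with basis $A'$.

Let $S$ be the Bass–Serre tree with vertex set $F/V$ and, for each $g\in F$, a unit edge from $gV$ to $gtV$. We use the standard fact that $F=V*\langle x\rangle$ implies $x\in Vt^{\pm1}V$. It shows that $S$ is the only one-edge HNN free splitting of $F$ with vertex group $V$.

**Proposition 6.1.** *Suppose that $\sigma$ has cyclic length at most $L$ over some basis $B$. If $h\in V\setminus\{1\}$ and $t^{-1}ht$ occurs in $\sigma$ over $A$, then $c_V(h)\le L+3$.*

*Proof.* It suffices to find a marked core graph for $V$ with an edge that the circuit of $h$ crosses at most $L+3$ times. Collapse the other edges and give this edge length one. The resulting $V$-tree has $\|h\|\le L+3$. It has $n_{A'}\ge1$, because its translation lengths are integers. Rescaling then gives $c_V(h)\le L+3$.

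*Step 1: a folding sequence.* Let $\Gamma_0$ be the rose on $B$, subdivided and labelled by the reduced $A$-words of the elements of $B$. By [St], there is a sequence of folds $\Gamma_0\to\dots\to\Gamma_m$ ending at the rose on $A$. Each fold is a homotopy equivalence. It therefore identifies two edges with the same origin and label but different terminal vertices.

Let $U_i$ be the universal cover of $\Gamma_i$. Under $U_i\to U_{i+1}$, every edge and every vertex has at most two preimages. Two vertices with the same image are at distance at most two.

A turn is *illegal* if its two edges, which may coincide, have the same label. The illegal turns of a closed path are the places where its cyclic label has adjacent inverse letters. Cancelling an adjacent inverse pair removes at least one such place and creates at most one. So tightening a closed path does not increase its number of illegal turns.

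In $\Gamma_0$, the circuit of $\sigma$ can make illegal turns only at the base vertex. Folds preserve labels. Hence the circuit of $\sigma$ has at most $L$ illegal turns in every $\Gamma_i$.

*Step 2: a stage at which $V$ is a subgraph.* Let $Y_i\subset U_i$ be the minimal $V$-invariant subtree, and put $\Delta_i=Y_i/V$. Call $i$ *bad* if $Y_i$ has a vertex of valence two in $Y_i$ whose two edges form an illegal turn.

If $i<m$ is not bad, then $Y_i$ maps onto $Y_{i+1}$. Otherwise its image, which is a cocompact $V$-invariant subtree, would have a vertex of valence one. At a preimage of that vertex in $Y_i$, all edges of $Y_i$ would be identified. There would be exactly two such edges, and $i$ would be bad.

The index $m$ is not bad. Let $k$ be the least index such that none of $k,\dots,m$ is bad. Then $Y_k$ maps onto $Y_m$, which is the Cayley tree of $V$ inside $T_A$. Since $gY_m\cap Y_m=\emptyset$ for $g\notin V$, the same holds for $Y_k$. Hence $\Delta_k$ embeds in $\Gamma_k$.

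*Step 3: locating $h$ on the axis of $\sigma$.* Extend a spanning tree of $\Delta_k$ to a spanning tree of $\Gamma_k$. Exactly one edge $\varepsilon$ lies outside both this tree and $\Delta_k$. Collapsing all edges of $U_k$ except the lifts of $\varepsilon$ gives the tree $S$.

Let $\tilde\varepsilon$ be the lift corresponding to the edge from $V$ to $tV$. Let $z$ be the vertex of $Y_k$ nearest to $\tilde\varepsilon$.

Conjugate $\sigma$ so that its axis in $S$ passes successively through $tV$, $V$ and $htV$. Its axis in $U_k$ then crosses $\tilde\varepsilon$ and later $h\tilde\varepsilon$. These edges project to the distinct points $z$ and $hz$ of $Y_k$, so the axis contains $[z,hz]$. This segment contains no lift of $\varepsilon$, whereas $[z,\sigma z]$ does. Therefore
$$[z,hz]\subset[z,\sigma z].$$

*Step 4: counting crossings.* Suppose that $k=0$. The circuit of $\sigma$ crosses each edge of $\Gamma_0$ at most $L$ times. So does the projection of $[z,hz]$, which is a closed path in $\Delta_0$ representing $h$. This finishes the case $k=0$.

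Suppose that $k\ge1$, so that $k-1$ is bad. Choose a vertex $z_1$ on the axis of $\sigma$ in $U_{k-1}$ that maps to $z$. The image of $[z_1,\sigma z_1]$ contains $[z,\sigma z]$, so some vertex $z_2\in[z_1,\sigma z_1]$ maps to $hz$.

The segment $[z_1,z_2]$ has at most $L$ illegal turns, and $d(z_2,hz_1)\le2$. Thus $[z_1,z_2]\cdot[z_2,hz_1]$ projects to a closed path that represents $h$ and has at most $L+3$ illegal turns. By Step 1, the same bound holds for the circuit of $h$.

The axis of $h$ lies in $Y_{k-1}$. Its circuit in $\Delta_{k-1}$ makes an illegal turn every time it passes through the valence-two vertex that makes $k-1$ bad. It therefore crosses an edge adjacent to that vertex at most $L+3$ times. ∎

**Proof of Theorem D.** There is $L$ such that each $\sigma\in\Sigma$ has cyclic length at most $L$ over some basis. Fix an integer $R>L+3+6N$.

Choose a cyclically reduced word $h$ over $A'$ that is not a proper power and contains $w^R$ for every reduced word $w$ of length one or two over $A'$. Since $|A'|\ge2$, one can concatenate these powers using buffer letters. Adding one run of a letter that is longer than all other runs ensures that $h$ is not a proper power.

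In a very small $V$-tree with $n_{A'}=1$, one of these words $w$ has translation length one. Lemma 4.1, applied to $V$, gives
$$c_V(h^j)\ge R-6N>L+3\qquad\text{for all } j\ne0.$$
By Proposition 6.1, no word $t^{-1}h^jt$ with $j\neq0$ occurs in an element of $\Sigma$.

Let $e$ be the edge of $S$ from $V$ to $tV$. For $0<s<1$, obtain $S_s$ by equivariantly identifying the initial segments of length $s$ of $e$ and $he$. The quotient graph of groups has two vertices, with groups $V$ and $\langle h\rangle$. They are joined by an edge of length $s$ with group $\langle h\rangle$, and by an edge of length $1-s$ with trivial group. Since $\langle h\rangle$ is maximal cyclic and malnormal, $S_s$ is very small.

The only turns folded by $S\to S_s$ are the translates of $\{e,h^je\}$ with $j\ne0$. An axis takes such a turn exactly when its cyclic word contains some $t^{-1}h^jt$. Hence $\|\sigma\|_{S_s}=\|\sigma\|_S$ for all $\sigma\in\Sigma$.

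Finally, $\|t\|_{S_s}=1$ and $\|t^{-1}hta\|_{S_s}=2-2s$ for $a\in A'$. So the trees $S_s$ are pairwise non-homothetic. ∎

## 7. Proof of Theorem E

Let $(a,b)$ be any basis of $F_2$. In this section, words and cyclic lengths $\|\cdot\|$ refer to this basis.

By [CMZ], after inverting or exchanging the generators, every primitive element is conjugate to $a$ or to $a^{n_1}b\cdots a^{n_r}b$, where all $n_i$ lie in $\{n,n+1\}$ for some $n\ge1$. This has the following consequence.

**(P)** If $a^{\pm m}$ occurs in a primitive cyclic word, with $m\ge2$, then consecutive letters $b^{\pm1}$ in that word are separated by at least $m-1$ letters $a^{\pm1}$.

**Lemma 7.1.** *For each $\varphi\in \mathrm{Out}(F_2)$ there is a cyclically reduced primitive word $p_\varphi$ of length at least two with the following properties.*

- *Its slope is that of $\varphi(ab)$ or of $\varphi(ab^{-1})$.*
- *For every $g\neq 1$, the cyclic word of $\varphi g$ is a concatenation of at most $\|g\|$ subwords of $p_\varphi^{\pm1}$.*

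We call these subwords *pieces*.

*Proof.* The four entries of a matrix in $GL_2(\mathbb Z)$ have nonnegative product. So changing the signs of rows and columns makes the matrix nonnegative. By the Euclidean algorithm, a nonnegative matrix in $GL_2(\mathbb Z)$ is induced by a positive automorphism.

Hence $\varphi$ has a representative $\Phi$ such that, for suitable signs, $u=\Phi(a)^{\pm1}$ and $v=\Phi(b)^{\pm1}$ are positive words in $a^{\epsilon},b^{\delta}$, with $\epsilon,\delta\in\{\pm1\}$ fixed. Put $p_\varphi=uv$.

For cyclically reduced $g$, the element $\Phi(g)$ is a product of $\|g\|$ words $u^{\pm1},v^{\pm1}$. Cyclic reduction leaves a subword of each factor. ∎

**Part (1).** Sets with $\mathcal W$ are not rigid, by Theorem C. Conversely, suppose that $\Sigma$ does not have $\mathcal W$. Fix a basis $(a,b)$, and let $L$ bound the lengths of representatives of the finitely many orbits.

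Given $m\ge2$, some $\sigma=\varphi g\in\Sigma$ with $\|g\|\le L$ contains $a^{\pm m(L+1)}$. Then some piece contains $a^{\pm m}$, and so does $p_\varphi$. By (P), the number of letters $b^{\pm1}$ in $\sigma$ is at most
$$\|\sigma\|/m+L\le2\|\sigma\|/m .$$

As $m\to\infty$, any limit of the currents $\eta_\sigma/\|\sigma\|$ gives weight zero to $b$, and so equals $\eta_a$. Thus the projective closure of $\Sigma$ contains $[\eta_a]$ for every primitive $a$. By (F3) and (F4), $\Sigma$ is rigid.

**Part (2).** Suppose that a set of primitive elements does not have $\mathcal W$. By (P), the closure of its set of slopes contains the slope of every primitive $a$. So its slopes are dense.

Conversely, suppose that the slopes are dense. For each basis $(a,b)$ and each $m$, the set contains an element with homology class $(x,y)$ satisfying $|x|\ge m|y|>0$. Its cyclic word has $|x|$ letters $a^{\pm1}$ and $|y|$ letters $b^{\pm1}$, so it contains $a^{\pm m}$. Hence $\mathcal W$ fails. Now apply part (1).

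**Part (3).** If $g$ is conjugate to a power of the commutator, its orbit contains at most two conjugacy classes and is not rigid. Assume from now on that $g$ is not of this form.

Suppose that $Hg$ is rigid, and fix a basis $(a,b)$. As in part (1), there are $\varphi\in H$ for which $p_\varphi$ contains arbitrarily high powers of $a^{\pm1}$. By (P), the slopes of these words tend to the slope of $a$. They differ from that slope, because $p_\varphi$ is primitive of length at least two.

So the slope of $a$ is an accumulation point of the $H$-orbit of the slope of $ab$ or of $ab^{-1}$. Since $H$ acts properly discontinuously off its limit set, the slope of $a$ lies in the limit set. The limit set thus contains every rational slope, and equals $\mathbb RP^1$.

Conversely, suppose that the limit set is $\mathbb RP^1$. Then the attracting slopes of hyperbolic elements of $H\cap SL_2(\mathbb Z)$ are dense. Given a basis $(a,b)$ and $m\ge2$, choose such an element $\varphi$ whose attracting direction $(x,y)$ satisfies $|x|>m|y|$.

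The slopes of $p_{\varphi^j}$ converge to this direction, so $a^{\pm m}$ occurs in $p_{\varphi^j}$ for large $j$. The element $\varphi$ is pseudo-Anosov on the punctured torus and $g$ is not peripheral, so $\|\varphi^jg\|\to\infty$. For large $j$, some piece of $\varphi^jg$ therefore has length at least $2m$. By (P), this piece contains $a^{\pm(m-1)}$.

Hence $Hg$ does not have $\mathcal W$, and it is rigid by part (1). ∎
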